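\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage{times}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\Fr}{\mathrm{Fr}}

\begin{document}

\title{Extremal linear series on complete intersection curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $C\subset\PP^n$ be an integral complete intersection curve of degree $d$ over an algebraically closed field, and write $\omega_C=\OO_C(\kappa)$. We prove that a line bundle of degree at most $md$ on $C$ has at most $h^0(\OO_C(m))$ independent sections, and that for $0\leq m\leq\kappa$ only $\OO_C(m)$ attains this bound. There is no restriction on $n$, on the multidegree or on the characteristic, and $C$ may be singular. For plane curves the statement goes back to Max Noether. In particular, if the genus is at least two, then the hyperplane series is the only $g^n_d$ on $C$. This extends to every codimension a theorem of Ciliberto and Lazarsfeld on curves in $\PP^3$.

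The same sharp bound, multiplied by the rank, holds for semistable vector bundles (strongly semistable in positive characteristic). In characteristic zero it extends to semistable sheaves on smooth complete intersections of any dimension.

As an application, every automorphism of a complete intersection curve of genus at least two is linear, in all characteristics. For generalized Fermat curves of type $(k,n)$ this includes the case in which $k-1$ is a power of the characteristic.
\end{abstract}

\maketitle

\section{Introduction}

We work over an algebraically closed field $K$, whose characteristic $p\geq0$ is arbitrary. By a \emph{complete intersection curve} of type $(a_1,\ldots,a_{n-1})$, with $n\geq2$ and all $a_i\geq2$, we mean an integral curve $C\subset\PP^n$ whose homogeneous ideal is generated by forms $f_1,\ldots,f_{n-1}$ of these degrees. Its degree, dualizing sheaf and arithmetic genus are
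\[
d=a_1\cdots a_{n-1},\qquad \omega_C=\OO_C(\kappa),\qquad g=1+\frac{\kappa d}{2},
\]
where $\kappa=\sum a_i-n-1$.

Does the abstract curve $C$ determine the line bundle $\OO_C(1)$? It determines $\OO_C(\kappa)$, but this bundle usually has many $\kappa$-th roots. Hidalgo, Kontogeorgis, Leyton-\'Alvarez and Paramantzoglou \cite{HKLP} meet this difficulty in their work on generalized Fermat curves, which are complete intersections of type $(k,\ldots,k)$. They get around it with the help of the large abelian group acting on those curves. An arbitrary complete intersection has no such group, and one would like to single out $\OO_C(1)$ by an intrinsic property.

For plane curves the property is classical: among line bundles of the same degree, $\OO_C(m)$ has the most sections. Ciliberto and Lazarsfeld \cite{CL} proved a uniqueness theorem of this kind for the plane sections of complete intersections in $\PP^3$. The absence of an analogue in higher codimension was recently pointed out in \cite[Section 1]{DLP}.

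Theorem \ref{main} shows that this extremal property holds on every complete intersection curve, for every $m$, and in every rank. The characterization of $\OO_C(m)$ among line bundles is Corollary \ref{noether}, and the linearity of automorphisms is Corollary \ref{linear}.

The proof takes place in positive characteristic; characteristic zero is reached by reduction modulo large primes. The equations $t_i^{a_i}=f_i$ define a scheme $X$ with two finite flat projections onto $n$-dimensional projective spaces. The first one maps to the ambient space of $C$. For the second one, $C$ is the preimage of a line. Along the second projection we pull back a vector bundle whose restriction to a Frobenius neighbourhood of that line is an iterated extension of a single line bundle. Its Frobenius direct image along the first projection is asymptotically trivial. Comparing the two descriptions, we bound the sections of a bundle on $C$ by the sections of twists of its Frobenius pull-backs. The latter are given asymptotically by Riemann--Roch, and the resulting bound is exact for $\OO_C(m)$.

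The auxiliary bundle is one of the supernatural bundles of Eisenbud and Schreyer \cite{ES}. The idea of combining such bundles with Frobenius to produce ``lim Ulrich'' sequences is due to Ma \cite{Ma}, and was developed by Iyengar, Ma and Walker \cite{IMW}. Cyclic covers are familiar from the theory of Ulrich modules on complete intersections \cite{HUB}. What we add is the use of the two projections together with the filtration along the line.

The results are stated in Section \ref{Sec:main}, where we also compare them with earlier work. The cover and the bundle are constructed in Section \ref{Sec:cover}, and the basic inequalities are derived in Section \ref{Sec:nbhd}. Sections \ref{Sec:proof}, \ref{Sec:higher} and \ref{Sec:fermat} contain the proofs of the three theorems.

\section{Main results}\label{Sec:main}

For a real number $x$ we write $x_+=\max(x,0)$. Let $C$ be a complete intersection curve as above, and put
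\[
A=\{\alpha\in\ZZ^{n-1}: 0\leq\alpha_i<a_i\},\qquad |\alpha|=\alpha_1+\cdots+\alpha_{n-1}.
\]
Fix linear forms $u,v$ without common zeros on $C$. The homogeneous coordinate ring of $C$ is a free $K[u,v]$-module, with one generator of degree $|\alpha|$ for each $\alpha\in A$. Hence the function
\begin{equation}\label{defh}
h_C(x)=\sum_{\alpha\in A}(x+1-|\alpha|)_+
\end{equation}
satisfies $h_C(j)=h^0(\OO_C(j))$ for all $j\in\ZZ$, and it is linear between consecutive integers.

\subsection{Linear series and vector bundles}

Let $\nu:\widetilde C\to C$ be the normalization.

\begin{definition}
The \emph{slope} of a vector bundle $F$ of rank $r$ on $C$ is $\mu(F)=\deg F/(rd)$; thus $\OO_C(m)$ has slope $m$. We call $F$ \emph{strongly semistable} if $\nu^*F$ is semistable and, when $p>0$, so are all the Frobenius pull-backs of $\nu^*F$.
\end{definition}

Line bundles are strongly semistable, and the property is preserved by duals and by twists. For a smooth curve in characteristic zero it is ordinary semistability.

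\begin{theorem}\label{main}
Let $C\subset\PP^n$ be a complete intersection curve, and let $F$ be a strongly semistable vector bundle of rank $r$ and slope $\mu$ on $C$. Then
\[
h^0(C,F)\leq r\,h_C(\mu).
\]
If $\mu=m$ is an integer with $0\leq m\leq\kappa$, then equality holds if and only if $F\cong\OO_C(m)^{\oplus r}$.
\end{theorem}

The function $h_C$ is non-decreasing, and strictly increasing on $[-1,\infty)$. So the case $r=1$ gives the following.

\begin{corollary}\label{noether}
Let $m$ be an integer with $0\leq m\leq\kappa$, and let $L$ be a line bundle on $C$ with
\[
\deg L\leq md\qquad\text{and}\qquad h^0(L)\geq h^0(\OO_C(m)).
\]
Then $L\cong\OO_C(m)$. In particular, if $g\geq2$, then $\OO_C(1)$ is the only line bundle of degree at most $d$ with at least $n+1$ independent sections.
\end{corollary}

For $n=2$ this is part of Max Noether's theorem, which Hartshorne proved for all integral plane curves \cite{Har}. For $n=3$, Ciliberto and Lazarsfeld \cite{CL} showed that the planes cut out the only simple $g^3_d$ on a smooth complex complete intersection of degree $d>4$. Basili \cite{Bas} determined the gonality and the Clifford index of these curves. For smooth complex complete intersections in $\PP^n$, Lazarsfeld \cite[Exercise 4.12]{Laz} bounded the gonality from below by $(a_1-1)a_2\cdots a_{n-1}$, the degrees being in non-decreasing order. Hotchkiss, Lau and Ullery \cite{HLU} proved that, if $4\leq a_1<a_2$, every base point free series of degree less than $d$ and dimension less than $n$ is a linear projection.

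In higher rank, bounds have been obtained by wall-crossing for smooth plane curves \cite{FL}, and for curves of types $(2,2,5)$ \cite{Li} and $(2,2,2,4)$ \cite{Liu}. Bounds of this kind are used to construct stability conditions on Calabi--Yau threefolds; see also \cite{FKLR}.

\begin{remark}
The range of $m$ in Corollary \ref{noether} cannot be enlarged in general: for $m>\kappa$, all line bundles of degree $md$ have the same number of sections. At non-integral slopes the inequality of Theorem \ref{main} need not be optimal. For instance, it bounds the gonality from below by $d/n$ in every characteristic, which over $\mathbb{C}$ is weaker in general than Lazarsfeld's bound. We do not determine the optimal bound at these slopes.
\end{remark}

\subsection{Complete intersections of higher dimension}

Let $Y\subset\PP^n$ be a smooth complete intersection of dimension at least two, with hyperplane class $H$. We allow $Y=\PP^n$. Let $h_Y$ be the function which equals $h^0(\OO_Y(j))$ at each integer $j$ and is linear in between. The slope of a torsion free sheaf $E$ of rank $r$ on $Y$ is $c_1(E)\cdot H^{\dim Y-1}/(r\deg Y)$.

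\begin{theorem}\label{higher}
Let $E$ be a slope semistable torsion free sheaf of rank $r$ and slope $\mu$ on $Y$. Assume that $p=0$ or that $r=1$. Then $h^0(Y,E)\leq r\,h_Y(\mu)$. If $\mu=m$ is a non-negative integer, then equality holds if and only if $E\cong\OO_Y(m)^{\oplus r}$.
\end{theorem}

\subsection{Automorphisms of complete intersection curves}

\begin{corollary}\label{linear}
Let $C\subset\PP^n$ and $C'\subset\PP^{n'}$ be complete intersection curves of the same degree and of arithmetic genus at least two. If $\phi:C\to C'$ is an isomorphism, then $n=n'$ and $\phi$ is induced by an element of $\mathrm{PGL}_{n+1}(K)$. In particular, every automorphism of $C$ is linear.
\end{corollary}

\begin{proof}
We may assume that $n'\geq n$. The line bundle $\phi^*\OO_{C'}(1)$ has degree $d$ and $n'+1$ independent sections, so it is $\OO_C(1)$ by Corollary \ref{noether}. The assertion follows because both curves are embedded by complete linear series.
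\end{proof}

Now let $k\geq2$ be an integer which is invertible in $K$. Let $\lambda_0=1,\lambda_1,\ldots,\lambda_{n-2}$ be distinct non-zero elements of $K$. The equations
\[
\lambda_jx_0^k+x_1^k+x_{j+2}^k=0,\qquad 0\leq j\leq n-2,
\]
define a smooth complete intersection curve $C^k(\lambda)\subset\PP^n$, called a \emph{generalized Fermat curve} of type $(k,n)$. A \emph{generalized Fermat group} of type $(k,n)$ on a smooth curve is a group $H\cong(\ZZ/k\ZZ)^n$ of automorphisms whose quotient is $\PP^1$ with exactly $n+1$ branch values, all of order $k$. An example on $C^k(\lambda)$ is the group $H_0$ of diagonal transformations whose entries are $k$-th roots of unity.

In \cite{HKLP}, the uniqueness of $H_0$ and the linearity of the automorphisms are obtained when $(k-1)(n-1)>2$ and $k-1$ is not a power of $p$. When $k-1$ is a power of $p$, linearity is obtained there if $k$ is prime to $n+1$. For $n\geq3$, Corollary \ref{linear} allows us to treat all characteristics at once.

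\begin{theorem}\label{fermat}
Let $n\geq3$ and $(k-1)(n-1)>2$. Then every automorphism of $C^k(\lambda)$ is given by a monomial matrix, and $C^k(\lambda)$ has no generalized Fermat group of type $(k,n)$ other than $H_0$.
\end{theorem}

For $n=2$ the Fermat curves of degree $p^e+1$ are exceptions; see \cite{Leo}.

\section{Complete intersections and Frobenius direct images}\label{Sec:cover}

\subsection{A cover with two projections}

Let $S=K[x_0,\ldots,x_n]$, and consider the graded ring
\[
B=S[t_1,\ldots,t_{n-1}]/(t_1^{a_1}-f_1,\ldots,t_{n-1}^{a_{n-1}}-f_{n-1}),\qquad \deg t_i=1.
\]
It is a free $S$-module with basis $t^\alpha$, $\alpha\in A$. Thus it is Cohen--Macaulay of dimension $n+1$, with Hilbert series $\sum_\alpha z^{|\alpha|}/(1-z)^{n+1}$. Moreover,
\[
B/(t_1,\ldots,t_{n-1})=S/(f_1,\ldots,f_{n-1}),
\]
so $t_1,\ldots,t_{n-1},u,v$ is a homogeneous system of parameters. It follows that $B$ is also free over the polynomial ring $S'=K[t_1,\ldots,t_{n-1},u,v]$. By the Hilbert series, the degrees of a basis are again the numbers $|\alpha|$.

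Put $X=\operatorname{Proj}B$, $P=\operatorname{Proj}S$ and $P'=\operatorname{Proj}S'$. We have finite flat morphisms
\[
P\xleftarrow{\ \rho\ }X\xrightarrow{\ \pi\ }P',
\]
both of which pull back $\OO(1)$ to $\OO_X(1)$, and
\begin{equation}\label{split}
\pi_*\OO_X\cong\bigoplus_{\alpha\in A}\OO_{P'}(-|\alpha|).
\end{equation}
Let $\ell\subset P'$ be the line $t_1=\cdots=t_{n-1}=0$. The morphism $\rho$ maps the scheme $\pi^{-1}(\ell)$ isomorphically onto $C$. In this way we regard $C$ as a subscheme of $X$ too.

\subsection{A vector bundle adapted to a line}

\begin{lemma}\label{bundle}
For every integer $q\geq1$ there is a vector bundle $G$ on $P'$ with the following properties.
\begin{enumerate}
\item For all $s\in\ZZ$ we have $\sum_ih^i(G(s))=\prod_{k=1}^n|kq+s|$. If $s\geq-q$, then $G(s)$ has no higher cohomology.
\item The restriction of $G$ to the subscheme $t_1^q=\cdots=t_{n-1}^q=0$ has a filtration with $n!\,q^{n-1}$ successive quotients, all isomorphic to $\OO_\ell(q-1)$.
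\end{enumerate}
\end{lemma}

\begin{proof}
For $l\geq1$, let $\beta_l:(\PP^1)^l\to\PP^l$ send the point $([y_i:z_i])_i$ to $[w_0:\cdots:w_l]$, where
\[
\prod_{i=1}^l(y_i+z_iT)=\sum_{k=0}^lw_kT^k.
\]
This is a finite surjective morphism of smooth varieties, so it is flat. It pulls back $\OO(1)$ to $\OO(1,\ldots,1)$. Put
\[
L_l=\OO(q-1,2q-1,\ldots,lq-1),\qquad G_l=\beta_{l*}L_l.
\]
We take $G=G_n$, identifying $(w_0,\ldots,w_n)$ with $(t_1,\ldots,t_{n-1},u,v)$. Part (1) follows from the K\"unneth formula.

For (2), we show by induction on $l$ that the restriction of $G_l$ to $w_0^q=\cdots=w_{l-2}^q=0$ has a filtration with $l!\,q^{l-1}$ quotients, each of them the bundle $\OO(q-1)$ on the line $w_0=\cdots=w_{l-2}=0$. For $l=1$ there are no equations, and $G_1=\OO(q-1)$.

Let $l\geq2$, and let $D_i\cong(\PP^1)^{l-1}$ be the divisor $y_i=0$. Since $\beta_l^*w_0=y_1\cdots y_l$, the restriction of $G_l$ to $w_0^q=0$ is the direct image of
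\[
L_l/L_l(-qD_1-\cdots-qD_l).
\]
Filter this sheaf by subtracting one divisor at a time: first $q$ copies of $D_l$, then $q$ copies of $D_{l-1}$, and so on. The successive quotients are
\[
L_l(-eD_i-qD_{i+1}-\cdots-qD_l)|_{D_i},\qquad 1\leq i\leq l,\quad 0\leq e<q.
\]
Such a line bundle has degree $kq-1$ on the $k$-th factor if $k<i$, and degree $(k-1)q-1$ if $k>i$. It is therefore $L_{l-1}$. Moreover, $\beta_l|_{D_i}$ is the map $\beta_{l-1}$ onto the hyperplane $w_0=0$, with coordinates $w_1,\ldots,w_l$. Hence the restriction of $G_l$ to $w_0^q=0$ has a filtration with $lq$ quotients, each isomorphic to the bundle $G_{l-1}$ on this hyperplane.

The forms $w_1^q,\ldots,w_{l-2}^q$ are a regular sequence on the hyperplane, and $G_{l-1}$ is locally free there. So the short exact sequences of this filtration remain exact modulo these forms. The induction hypothesis now gives $lq\cdot(l-1)!\,q^{l-2}=l!\,q^{l-1}$ quotients of the required kind.
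\end{proof}

\subsection{Asymptotic triviality}

From here to the end of Section \ref{Sec:nbhd} we assume that $p>0$. Let $q$ be a power of $p$ with $q>\sum(a_i-1)$, and let $G$ be the corresponding bundle of Lemma \ref{bundle}. We write $\Fr$ for the absolute $q$-th power Frobenius of a scheme. The morphism
\[
\psi=\rho\circ\Fr_X=\Fr_P\circ\rho:X\longrightarrow P
\]
is finite and flat, and $\psi^*\OO_P(1)=\OO_X(q)$. It is only semilinear over $K$, but this does not affect dimensions, because $K$ is perfect. We put
\[
U=\psi_*\pi^*G,\qquad N=d\,n!\,q^n.
\]
The sheaf $U$ is a vector bundle on $P$. The next lemma says that it behaves asymptotically like $\OO_P^{\oplus N}$. The argument is that of \cite{IMW}; we repeat it because we need an error term which is independent of the characteristic.

By the \emph{shape} of a finite resolution by direct sums of line bundles on $P$, we mean the list of twists occurring in each term.

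\begin{lemma}\label{trivial}
Let $M$ be a coherent sheaf on $P$. Then
\[
h^0(U\otimes M)=N\,h^0(M)+O(q^{n-1}).
\]
The implied constant depends only on the type of $C$ and on the shape of a resolution of $M$.
\end{lemma}

\begin{proof}
By the projection formula and eq.~\eqref{split},
\[
h^i(P,U(j))=h^i(X,(\pi^*G)(qj))=\sum_{\alpha\in A}h^i(P',G(qj-|\alpha|)).
\]
We apply Lemma \ref{bundle}(1). For $j=0$ it shows that $U$ has no higher cohomology and that $h^0(U)=N+O(q^{n-1})$. For $-n\leq j\leq-1$, the factor with $k=-j$ in the product $\prod_k\bigl|(k+j)q-|\alpha|\bigr|$ is bounded. Hence $\sum_ih^i(U(j))=O(q^{n-1})$ for these $j$.

Let $\mathcal{K}$ be the two-term complex of vector bundles $H^0(U)\otimes\OO_P\to U$. Let $e(M)$ be the total dimension of the hypercohomology of $\mathcal{K}\otimes M$. By the above, $e(\OO_P)=0$. For $-n\leq j\leq-1$ the sheaf $\OO_P(j)$ has no cohomology, so $e(\OO_P(j))=O(q^{n-1})$.

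In a finite exact sequence of coherent sheaves, the value of $e$ on either end term is at most the sum of its values on the other terms. The twisted Koszul complexes of $x_0,\ldots,x_n$ therefore give $e(\OO_P(j))=O(q^{n-1})$ for each fixed $j\in\ZZ$, by ascending and descending induction. A resolution of $M$ then gives $e(M)=O(q^{n-1})$. Finally, the long exact sequence of hypercohomology shows that
\[
|h^0(U\otimes M)-h^0(U)\,h^0(M)|\leq e(M),
\]
and $h^0(M)$ is itself bounded in terms of the shape of the resolution.
\end{proof}

\section{Frobenius neighbourhoods of $C$}\label{Sec:nbhd}

Put $\tau_i=t_i^q$. Since $\psi^*f_i=f_i^q=\tau_i^{a_i}$, we have closed subschemes $C\subset Z_1\subset Z$ of $X$ given by
\[
Z_1=\{\tau_1=\cdots=\tau_{n-1}=0\},\qquad
Z=\{\tau_1^{a_1}=\cdots=\tau_{n-1}^{a_{n-1}}=0\}=\psi^{-1}(C).
\]
Let $F$ be any vector bundle on $C$, viewed as a sheaf on $P$, and write $F^{(q)}=\Fr_C^*F$. Define
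\[
\cF=\pi^*G\otimes\psi^*F,\qquad \cE=\cF|_{Z_1}.
\]
Then $\cF$ is a vector bundle on $Z$, and $\psi_*(\cF(qj))=U\otimes F(j)$. By Lemma \ref{trivial}, for each fixed $j$,
\begin{equation}\label{compare}
h^0(\cF(qj))=N\,h^0(F(j))+O(q^{n-1}).
\end{equation}
We now estimate the left hand side by means of the other projection. For $i=0,1$ and $j\in\ZZ$, put
\[
b^i(j)=\frac1{dq}\,h^i\bigl(C,F^{(q)}(q(j+1)-1)\bigr).
\]

\begin{lemma}\label{small}
For every $j\in\ZZ$,
\[
N\bigl(b^0(j)-b^1(j)\bigr)\leq h^0(\cE(qj))\leq Nb^0(j),\qquad h^1(\cE(qj))\leq Nb^1(j).
\]
\end{lemma}

\begin{proof}
Pull back the filtration of Lemma \ref{bundle}(2) by the flat morphism $\pi$. This gives a filtration of $(\pi^*G)|_{Z_1}$ with $n!\,q^{n-1}=N/(dq)$ quotients, all isomorphic to $\OO_C(q-1)$. The sheaf $(\psi^*F)|_{Z_1}$ is locally free on $Z_1$. Its restriction to $C$ is $F^{(q)}$, because $\psi$ induces $\Fr_C$ on $C$. Hence $\cE(qj)$ has a filtration with $N/(dq)$ quotients, all isomorphic to $F^{(q)}(q(j+1)-1)$. The upper bounds follow from the subadditivity of $h^i$. The lower bound follows from $h^0\geq\chi$ and the additivity of $\chi$.
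\end{proof}

Next we pass from $Z_1$ to $Z$. Put
\[
\Delta(j)=\sum_{\alpha\in A}h^0\bigl(\cE(q(j-|\alpha|))\bigr)-h^0(\cF(qj)).
\]

\begin{lemma}\label{defect}
For every $j\in\ZZ$,
\[
\Delta(j)\geq0\qquad\text{and}\qquad \Delta(j+1)\leq(n+1)\Delta(j)+h^1\bigl(\cE(q(j-1))\bigr).
\]
\end{lemma}

\begin{proof}
Let $J\subset\OO_Z$ be the ideal of $Z_1$. The ring $B$ is free over $S'$, and hence over $K[\tau_1,\ldots,\tau_{n-1}]$. So $J^k/J^{k+1}$ is a direct sum of copies of $\OO_{Z_1}(-qk)$, one for each monomial $\tau^\alpha$ with $\alpha\in A$ and $|\alpha|=k$. As $\cF$ is locally free on $Z$, we obtain
\[
V_j:=\bigoplus_{k\geq0}H^0\bigl((J^k\cF/J^{k+1}\cF)(qj)\bigr)
=\bigoplus_{\alpha\in A}\tau^\alpha H^0\bigl(\cE(q(j-|\alpha|))\bigr).
\]
Let $W_j\subset V_j$ be the direct sum, over $k$, of the images of $H^0(J^k\cF(qj))$ in the $k$-th summand. This is the graded space associated with a finite filtration of $H^0(\cF(qj))$. Thus
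\[
\Delta(j)=\dim V_j/W_j\geq0.
\]

Multiplication by $\tau_i$ sends $J^k\cF$ to $J^{k+1}\cF(q)$, while multiplication by $u^q$ or $v^q$ sends $J^k\cF$ to $J^k\cF(q)$. Each of these $n+1$ operators therefore induces a map $V_j\to V_{j+1}$ which carries $W_j$ into $W_{j+1}$. Together they give a map $\theta:V_j^{\oplus(n+1)}\to V_{j+1}$, and
\[
\Delta(j+1)\leq(n+1)\Delta(j)+\dim\operatorname{coker}\theta.
\]
Every summand of $V_{j+1}$ with $\alpha\neq0$ lies in the image of some $\tau_i$. So $\operatorname{coker}\theta$ is the cokernel of
\[
(u^q,v^q):H^0(\cE(qj))^{\oplus2}\longrightarrow H^0\bigl(\cE(q(j+1))\bigr).
\]
Since $u$ and $v$ have no common zero on $Z_1$, the Koszul sequence
\[
0\to\cE(q(j-1))\to\cE(qj)^{\oplus2}\to\cE(q(j+1))\to0
\]
is exact. Hence this cokernel embeds in $H^1(\cE(q(j-1)))$.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{Sec:proof}

The characteristic is again arbitrary. For a vector bundle $F$ of rank $r$ and slope $\mu$ on $C$, and for $j\in\ZZ$, we set
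\[
\delta_F(j)=r\,h_C(\mu+j)-h^0(F(j)).
\]

\begin{proposition}\label{limit}
Let $F$ be strongly semistable. Then:
\begin{enumerate}
\item $\delta_F(j)\geq0$ for all $j\in\ZZ$;
\item $\delta_F(j+1)\leq(n+1)\,\delta_F(j)$ whenever $\mu+j\geq0$.
\end{enumerate}
\end{proposition}

For a vector bundle $E$ on $\widetilde C$, let $\sigma(E)$ be the maximum of $\deg E'/\operatorname{rk}E'$ over its non-zero subbundles $E'$. We have
\begin{equation}\label{crude}
h^0(E)\leq\operatorname{rk}E\cdot(\sigma(E)+1)_+.
\end{equation}
Indeed, $E$ has no sections if $\sigma(E)<0$. Otherwise, no non-zero section vanishes at $\lfloor\sigma(E)\rfloor+1$ points.

\subsection{Proof of Proposition \ref{limit} in positive characteristic}\label{Sec:charp}

We use the notation of Section \ref{Sec:nbhd}. With a view to characteristic zero, we assume at first only that, for some $\gamma\geq0$,
\begin{equation}\label{gamma}
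\sigma(\nu^*F^{(q)})\leq qd\mu+\gamma.
\end{equation}
The implied constants below depend only on the type of $C$, on $r$, $\mu$, $j$ and $\gamma$, and on the shape of a resolution of $F$ on $P$.

Put $x=\mu+j+1$. The bundle $F^{(q)}(q(j+1)-1)$ has degree $r(qdx-d)$, and its sections inject into those of its pull-back to $\widetilde C$. By Riemann--Roch, eq.~\eqref{crude} and eq.~\eqref{gamma},
\[
b^0(j)-b^1(j)=rx+O(1/q),\qquad b^0(j)\leq rx_++O(1/q).
\]
Since $b^0(j)$ and $b^1(j)$ are non-negative, it follows that
\[
b^0(j)=rx_++O(1/q),\qquad b^1(j)=r(-x)_++O(1/q).
\]
Lemma \ref{small} now yields, for each $j$,
\begin{align*}
h^0(\cE(qj))/N&=r(\mu+j+1)_++O(1/q),\\
h^1(\cE(qj))/N&\leq r(-\mu-j-1)_++O(1/q).
\end{align*}
Combining the first estimate with eq.~\eqref{defh} and eq.~\eqref{compare}, we get
\[
\Delta(j)/N=\delta_F(j)+O(1/q).
\]
The second estimate gives $h^1(\cE(q(j-1)))/N=O(1/q)$ when $\mu+j\geq0$. Therefore Lemma \ref{defect} implies
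\begin{equation}\label{approx}
\begin{aligned}
-\delta_F(j)&\leq O(1/q)&&\text{for each }j,\\
\delta_F(j+1)-(n+1)\delta_F(j)&\leq O(1/q)&&\text{if }\mu+j\geq0.
\end{aligned}
\end{equation}
If $F$ is strongly semistable, then eq.~\eqref{gamma} holds with $\gamma=0$ for every power $q$ of $p$. The proposition follows on letting $q$ tend to infinity. \qed

\subsection{Proof of Proposition \ref{limit} in characteristic zero}

Fix $j$. The curve $C$, its normalization, the bundle $F$ and a finite resolution of $F$ on $P$ are all defined over a finitely generated subring $\Lambda$ of $K$. After inverting a non-zero element of $\Lambda$, we may assume that the following hold over every geometric point of $\operatorname{Spec}\Lambda$.
\begin{enumerate}
\item The fibre of $C$ is an integral complete intersection of the same type, and the fibre of $\widetilde C$ is its normalization, of the same genus $\tilde g$ as $\widetilde C$.
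\item The fibre of $F$ is a vector bundle of rank $r$ and slope $\mu$, the resolution remains exact, and the numbers $h^0(F(j))$ and $h^0(F(j+1))$ are unchanged.
\item The fibre of $\nu^*F$ is semistable.
\end{enumerate}
The first two conditions are standard consequences of generic flatness, constructibility and semicontinuity. The third follows from the openness of semistability \cite{Mar}.

The scheme $\operatorname{Spec}\Lambda$ has geometric points of arbitrarily large prime characteristic $q$. On such a fibre we apply Section \ref{Sec:charp}, using the first Frobenius only. We claim that eq.~\eqref{gamma} holds there with
\[
\gamma=(r-1)(2\tilde g-2)_+.
\]
This is a known estimate \cite{SB}, whose proof we recall. Let $E$ be a semistable bundle of rank $r$ on a smooth curve of genus $\tilde g$, and let $E'$ be a proper non-zero term of the Harder--Narasimhan filtration of $\Fr^*E$. By Cartier descent, $E'$ is not preserved by the canonical connection. So there is a non-zero homomorphism $E'\to(\Fr^*E/E')\otimes\Omega^1$. It follows that the ratios $\deg/\operatorname{rk}$ of consecutive Harder--Narasimhan quotients differ by at most $2\tilde g-2$, which proves the claim.

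Thus eq.~\eqref{approx} holds on these fibres. Neither its left hand sides nor its implied constants depend on the fibre, so we may again let $q$ tend to infinity. \qed

\subsection{Conclusion of the proof of Theorem \ref{main}}

The inequality of the theorem is Proposition \ref{limit}(1) for $j=0$. The bundle $\OO_C(m)^{\oplus r}$ clearly attains it.

Conversely, suppose that $F$ attains it and has integral slope $m$, with $0\leq m\leq\kappa$. Put $E=F(-m)$. Both $E$ and $E^\vee$ are strongly semistable of degree zero, and $\delta_E(m)=0$. We have $\chi(E(j))=r\chi(\OO_C(j))$, which by Serre duality reads
\[
h^0(E(j))-h^0(E^\vee(\kappa-j))=r\,h_C(j)-r\,h_C(\kappa-j).
\]
In other words,
\begin{equation}\label{duality}
\delta_E(j)=\delta_{E^\vee}(\kappa-j)\qquad\text{for all }j\in\ZZ.
\end{equation}
In particular, $\delta_{E^\vee}(\kappa-m)=0$. Since $\kappa-m\geq0$, Proposition \ref{limit} shows that $\delta_{E^\vee}(j)=0$ for every $j\geq\kappa-m$. Taking $j=\kappa$ and using eq.~\eqref{duality} again, we get $\delta_E(0)=0$. This means that $h^0(E)=r$.

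A non-zero section of $E$ has non-zero value at every point of $C$. Otherwise its pull-back would generate a line subbundle of positive degree in $\nu^*E$. Hence the evaluation map $H^0(E)\otimes\OO_C\to E$ is injective on every fibre. Both sides have rank $r$, so it is an isomorphism, and $F\cong\OO_C(m)^{\oplus r}$. \qed

\section{Proof of Theorem \ref{higher}}\label{Sec:higher}

We may assume that $Y$ lies in no hyperplane. We argue by induction on $\dim Y$, and suppose first that $E$ is reflexive.

For suitable arbitrarily large $b$, a general $D\in|\OO_Y(b)|$ is a smooth complete intersection on which $E|_D$ is reflexive and slope semistable. For $r=1$ this is just Bertini's theorem, since $E$ is then a line bundle. For $p=0$ it is the restriction theorem of Mehta and Ramanathan; see \cite[Corollary 1.1.14 and Theorem 7.2.1]{HL}. With our normalization, $E|_D$ has slope $\mu$. For large $b$ we also have $H^0(E(-b))=0$ and $h_D(\mu)=h_Y(\mu)$. By Theorem \ref{main} if $D$ is a curve, and by induction otherwise,
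\[
h^0(Y,E)\leq h^0(D,E|_D)\leq r\,h_D(\mu)=r\,h_Y(\mu).
\]

Suppose that equality holds and that $\mu=m$ is a non-negative integer. If $D$ is a curve, then $\omega_D=\OO_D(\kappa)$ with $\kappa\geq m$ once $b$ is large. So in either case $E|_D\cong\OO_D(m)^{\oplus r}$. A reflexive sheaf on $Y$ has depth at least two at closed points, so $H^1(E(-m-b))=0$ for large $b$. The trivialization of $E(-m)|_D$ therefore lifts to a map $\OO_Y^{\oplus r}\to E(-m)$, which is generically an isomorphism. Its determinant is a non-zero section of a line bundle of degree zero, and hence vanishes nowhere. The map is thus an isomorphism in codimension one. As both sheaves are reflexive, it is an isomorphism.

For arbitrary $E$, we apply the above to $E^{\vee\vee}$, which contains $E$ and is semistable of the same slope. This proves the inequality. In the case of equality, $E^{\vee\vee}\cong\OO_Y(m)^{\oplus r}$, and all its global sections belong to $E$. These sections generate $E^{\vee\vee}$, so $E=E^{\vee\vee}$. \qed

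\section{Proof of Theorem \ref{fermat}}\label{Sec:fermat}

We first recover the coordinate points from the embedded curve. Consider the pairwise independent linear forms
\[
L_0=y,\qquad L_1=z,\qquad L_{j+2}=-\lambda_jy-z\quad(0\leq j\leq n-2)
\]
in two variables. The forms of degree $k$ in the ideal of $C^k(\lambda)$ are the sums $\sum c_ix_i^k$ for which $\sum c_iL_i=0$. Since $k\geq2$ is invertible in $K$, the singular locus of such a hypersurface is the linear span of the coordinate points $e_i$ with $c_i=0$.

Any three of the $L_i$ satisfy a linear relation with non-zero coefficients. As $n\geq3$ and $K$ is infinite, for each $i$ there is a relation in which $c_i$ is the only vanishing coefficient. Hence $e_0,\ldots,e_n$ are exactly the points which occur as the only singular point of a hypersurface of degree $k$ containing $C^k(\lambda)$.

Here $\kappa=(k-1)(n-1)-2\geq1$, so the genus is at least two. By Corollary \ref{linear}, every isomorphism $\phi:C^k(\lambda)\to C^k(\lambda')$ between two such curves in $\PP^n$ is linear. By the preceding paragraph it permutes the coordinate points. So it is given by a monomial matrix, and it normalizes $H_0$. The case $\lambda'=\lambda$ is the first assertion of the theorem.

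Finally, let $H$ be a generalized Fermat group of type $(k,n)$ on $C^k(\lambda)$. By \cite[Section 2.1]{HKLP}, there are $\lambda'$ and an isomorphism $\phi:C^k(\lambda)\to C^k(\lambda')$ such that $\phi H\phi^{-1}=H_0$. Since $\phi$ normalizes $H_0$, we conclude that $H=H_0$. \qed

\end{document}
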